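\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}

\title{A short proof for the Tur\'an number of the expansion of the $t$-fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F_t^3$ be the $3$-uniform hypergraph obtained from $t$ triangles with one common vertex by enlarging every edge with a new vertex of its own. Cheng, Gerbner, Hama Karim and Zhou showed that its Tur\'an number is $\binom n3-\binom{n-t}3$ for every $t>1$ and all large $n$. We give a short and elementary proof of their theorem, including the uniqueness of the extremal hypergraph.
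\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (or \textit{$r$-graph}) $\cF$, the \textit{Tur\'an number} $\ex_r(n,\cF)$ is the largest size of an $r$-graph on $n$ vertices that is \textit{$\cF$-free}, that is, has no copy of $\cF$. Tur\'an \cite{Tu} found this number for complete graphs. Erd\H os, F\"uredi, Gould and Gunderson \cite{EFGG} found it, for large $n$, for the \textit{$t$-fan} $F_t$. This is the union of $t$ triangles that share one vertex, the \textit{center}, and are otherwise disjoint.

The \textit{$3$-expansion} $F^3$ of a graph $F$ arises by inserting a new vertex into every edge, with different vertices for different edges. The graph $F$ is its \textit{core}. This notion is due to Mubayi \cite{Mu}, and the area is surveyed in \cite{MuVe}. For a single triangle, Frankl and F\"uredi \cite{FF} proved that $\ex_3(n,K_3^3)=\binom{n-1}2$ for large $n$. Cheng, Gerbner, Hama Karim and Zhou \cite{CGHZ} settled the case of all other fans. We give a new proof of their result, in the following form.

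\begin{thm}\label{main}
Let $t>1$ and let $n$ be large enough in terms of $t$. Then
\[\ex_3(n,F_t^3)=\binom n3-\binom{n-t}3.\]
The only extremal hypergraph consists of all the triples that meet a fixed set of $t$ vertices.
\end{thm}

The only earlier proof we know of is the one in \cite{CGHZ}. It begins with the bound $t\binom n2+O(n)$ and then determines the global structure of an extremal hypergraph. Two classes of hyperedges are eliminated by separate arguments, almost all pairs are colored by $t$-sets, and one color is shown to dominate. The exceptional vertices are then handled with the Erd\H os--Gallai theorem and its extremal graphs. The argument distinguishes $t=2$, even $t$ and odd $t$.

We keep the idea of the first step (Lemma \ref{weight}) and avoid the structural analysis. Our point is that, under a minimum degree condition, it is enough to find a piece of the extremal construction of \emph{constant} size. Such a piece can be found from a single link graph, and summing the degrees of its vertices finishes the proof. All $t>1$ are treated at once, and the only results we quote are the matching theorems of Hall and K\H onig.

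\section{Preliminaries}

Let $\cH$ be a $3$-graph, and let $|\cH|$ be the number of its hyperedges. By an \textit{edge} we mean any pair of distinct vertices. The \textit{link set} of an edge $xy$ is $N(xy)=\{z: xyz\in\cH\}$, and we write $d(xy)=|N(xy)|$. The \textit{link graph} of a vertex $v$ consists of the edges $xy$ with $vxy\in\cH$. We fix $t>1$ throughout, and the constants implicit in $O(\cdot)$ depend only on $t$. An edge $p$ is \textit{good} if $t\le d(p)\le 3t$, and \textit{bad} otherwise.

Hall's theorem \cite{Ha} says that if finitely many finite sets have no system of distinct representatives, then for some $j$ there are $j$ of them whose union has fewer than $j$ elements. K\H onig's theorem \cite{Ko} says that if a bipartite graph has no matching of size $k$, then some set of at most $k-1$ vertices meets all its edges.

The following simple count takes the place of the theorem of Duke and Erd\H os \cite{DE} used in \cite{CGHZ}. Suppose that every vertex $v$ is assigned a set $C(v)$ of other vertices. A triple $h$ is \textit{free at $v$} if $v\in h$ and $h\cap C(v)=\emptyset$.

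\begin{lemma}\label{free}
If there are $n$ vertices and $|C(v)|\le k$ for every $v$, then all but at most $k^2n$ triples are free at some vertex.
\end{lemma}

\begin{proof}[\bf Proof]
Suppose that $h$ is free at no vertex, and draw an arc from each $v\in h$ to a vertex of $h\cap C(v)$. We get either a directed triangle, or a directed $2$-cycle with an arc entering it. In both cases we can write $h=xyz$ with $y\in C(x)$ and $z\in C(y)$. There are at most $k^2n$ such triples.
\end{proof}

The next lemma is essentially Claims 3.1 and 3.2 of \cite{CGHZ}. We prove it with reciprocal weights, in the manner of Frankl and F\"uredi \cite{FF}.

\begin{lemma}\label{weight}
If $\cH$ is an $F_t^3$-free $3$-graph with $n$ vertices and $b$ bad edges, then $|\cH|\le t\binom n2-b+144t^6n$.
\end{lemma}

\begin{proof}[\bf Proof]
Order the three edges in a hyperedge $h$ so that $d(p_1)\le d(p_2)\le d(p_3)$. Call $h$ \textit{rich} if $d(p_j)>jt$ for $j=1,2,3$. In that case we fix sets $A_j(h)\subseteq N(p_j)\setminus h$ of size $jt$, and let $A(h)$ be their union. Thus $|A(h)|\le 6t$.

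Suppose that $q=6t^3$ rich hyperedges pairwise intersect exactly in a vertex $v$. Pick distinct $h_1,\dots,h_t$ among them uniformly at random. For $i\ne j$, the set $A(h_i)$ meets $h_j$ with probability at most $6t/(q-1)$. Since $6t^2(t-1)<q-1$, for some choice no $A(h_i)$ meets any $h_j$. Now we can greedily pick distinct representatives, first for the $t$ sets $A_1(h_i)$, then for the sets $A_2(h_i)$, and then for the sets $A_3(h_i)$. They expand the $t$-fan formed by the edges in $h_1,\dots,h_t$, a contradiction.

For each $v$, take a maximal family of rich hyperedges that contain $v$ and are otherwise disjoint, and let $C(v)$ consist of their vertices other than $v$. Then $|C(v)|\le 2q$, and by maximality no rich hyperedge is free at $v$. By Lemma \ref{free}, at most $4q^2n=144t^6n$ hyperedges are rich.

Give an edge $p$ the weight $\omega(p)=t/\max\{t,d(p)\}$ if $d(p)\le 3t$, and $\omega(p)=0$ otherwise. A hyperedge that is not rich has $d(p_j)\le jt$ for some $j$, so it contains $j$ edges of weight at least $1/j$. Hence there are at most $\sum_p d(p)\omega(p)$ such hyperedges. A good edge contributes $t$ to this sum, and a bad edge contributes at most $t-1$.
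\end{proof}

\section{Proof of Theorem \ref{main}}

Let $f(n)=\binom n3-\binom{n-t}3=t\binom n2-O(n)$. This is the number of triples in an $n$-set that meet a given $t$-subset. Each vertex outside that subset lies in $f(n)-f(n-1)$ of these triples.

\begin{proof}[\bf Proof of Theorem \ref{main}]
For the lower bound, it is enough to see that no $t$-set meets all the hyperedges of $F_t^3$. The $t$ hyperedges avoiding the center are disjoint, so such a set would consist of one vertex from each. Each of these vertices lies in at most one of the $2t$ hyperedges through the center, so one of those is missed.

For the upper bound and the uniqueness, we prove the following statement.

\begin{quote}
$(*)$ \textit{Let $n$ be large, and let $\cH$ be an $n$-vertex $F_t^3$-free $3$-graph with $|\cH|\ge f(n)$ and minimum degree at least $f(n)-f(n-1)$. Then some $t$-set meets every hyperedge of $\cH$.}
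\end{quote}

This suffices by a standard argument. Take an $F_t^3$-free $3$-graph with $n'$ vertices and at least $f(n')$ hyperedges, where $n'$ is large. As long as possible, delete a vertex of degree less than $f(n)-f(n-1)$, where $n$ is the current number of vertices. At every stage at least $f(n)+n'-n$ hyperedges remain. In particular $\binom n3+n\ge n'$, so $n$ is still large when we stop. By $(*)$, the final hypergraph has at most $f(n)$ hyperedges. Hence $n=n'$, and the original hypergraph consists of all the triples meeting a $t$-set.

Let $\cH$ be as in $(*)$. By Lemma \ref{weight}, there are $O(n)$ bad edges. Thus we can fix an integer $K\ge 3t$, depending only on $t$, such that the set $X$ of vertices lying in more than $K$ bad edges has $|X|\le n/(10t)$. We call the vertices outside $X$ \textit{typical}. A \textit{cherry} is a path with two edges whose middle vertex is typical. Put $s=10tK$ and $m=Ks^3$.

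\begin{clm}\label{cherries}
Some link graph contains $m$ vertex-disjoint cherries.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Suppose not. For each $v$, let $C(v)$ be the vertex set of a maximal family of vertex-disjoint cherries in the link graph of $v$. If $v$ is typical, we also put into $C(v)$ every $x$ for which $vx$ is bad. Then $|C(v)|\le 3m+K$, so by Lemma \ref{free} all but $O(n)$ hyperedges are free at some vertex. Moreover, a typical vertex $x\ne v$ lies in at most one hyperedge that is free at $v$, since two of them would give a cherry disjoint from $C(v)$.

It follows that at most $n/2$ hyperedges avoiding $X$ are free at any given vertex, which gives at most $n^2/2$ in total. Next, let a hyperedge be free at $v$ and meet both $X$ and its complement. Choose a vertex $x$ in it such that exactly one of $v,x$ is in $X$. If $v\in X$, then $v$ and $x$ determine the hyperedge. If $v\notin X$, then $vx$ is good because $x\notin C(v)$, so there are at most $3t$ choices for the third vertex. This gives at most $(3t+1)|X|n$ hyperedges. Finally, at most $t|X|^2/2+O(n)$ hyperedges lie inside $X$, by Lemma \ref{weight}. As $3t+1+t/2\le 4t$, we obtain
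\[|\cH|\le n^2/2+4t|X|n+O(n)\le 0.9n^2+O(n).\]
But $t\ge2$ implies $|\cH|\ge f(n)\ge n^2-O(n)$, a contradiction.
\end{proof}

The cherries yield the constant-size piece of the extremal construction. We combine random sampling, in the spirit of Kostochka, Mubayi and Verstra\"ete \cite{KMV}, with the application of Hall's theorem found in \cite[Proposition 2.3]{CGHZ}.

\begin{clm}\label{piece}
There are a set $S$ of $s$ typical vertices and a $t$-set $U$ such that $N(xy)=U$ for all distinct $x,y\in S$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Take $m$ vertex-disjoint cherries in the link graph of a vertex $v$. Pick distinct $P_1,\dots,P_s$ among them uniformly at random, and let $x_i$ be the middle vertex of $P_i$. For $i<j$, the edge $x_ix_j$ is bad with probability at most $K/(m-1)$. For $k\ne i,j$, the probability that $x_ix_j$ is good and $N(x_ix_j)$ meets $P_k$ is at most $3t/(m-2)$. These are fewer than $s^3/2$ events, each of probability at most $2K/m=2/s^3$. Fix a choice for which none of them occurs, and let $S=\{x_1,\dots,x_s\}$.

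Let $p_1,\dots,p_t$ be disjoint edges in $S$, and suppose that the sets $N(p_i)\setminus\{v\}$ have distinct representatives $c_i$. Then $c_i$ lies in none of $P_1,\dots,P_s$, except possibly as an end of a cherry with middle vertex in $p_i$. For each $x\in p_i$, choose an end $a_x\ne c_i$ of the cherry of $x$. The hyperedges $p_i\cup\{c_i\}$ and $vxa_x$ form an $F_t^3$ with center $v$, a contradiction.

The edges $p_i$ are good, so each of the $t$ sets $N(p_i)\setminus\{v\}$ has at least $t-1$ elements. By Hall's theorem they must all be the same $(t-1)$-set. Since $d(p_i)\ge t$, the sets $N(p_i)$ are all the same $t$-set. Any two disjoint edges in $S$ can serve as $p_1$ and $p_2$, and any two intersecting edges in $S$ are disjoint from a third one. The claim follows.
\end{proof}

Note that $S$ and $U$ are disjoint. As in \cite{CGHZ}, one expanded triangle at a vertex of $U$ can now be completed to an $F_t^3$.

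\begin{clm}\label{triangle}
No copy of $K_3^3$ in $\cH$ has a vertex $u\in U$ in its core and avoids $U\setminus\{u\}$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Such a copy has at most five vertices in $S$. As $s\ge 5+4(t-1)$, for each $u'\in U\setminus\{u\}$ in turn we can pick four unused vertices $x,x',y,y'\in S$ and add the hyperedges $uxx'$, $uyy'$ and $xyu'$. The result is an $F_t^3$ with center $u$.
\end{proof}

We now sum the degrees of the vertices of $S$. Let $W$ be the set of vertices outside $S\cup U$. Let $\cB$ be the set of hyperedges with one vertex in $S$ and two in $W$, and let $R$ be the set of vertices of $W$ that lie in some member of $\cB$. Let $\mu$ be the number of triples with one vertex in each of $U,S,W$ that are not in $\cH$. By Claim \ref{piece}, a hyperedge that meets $S$ either meets $U$ or belongs to $\cB$. So the degrees in $S$ add up to at most $s(f(n)-f(n-1))-\mu+|\cB|$, and the minimum degree condition gives $|\cB|\ge\mu$.

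Consider $w\in R$, and fix $xww'\in\cB$ with $x\in S$. If $uyw\in\cH$ for some $u\in U$ and $y\in S\setminus\{x\}$, then for any $z\in S\setminus\{x,y\}$ the hyperedges $uyw$, $xww'$ and $uxz$ contradict Claim \ref{triangle}. Therefore
\begin{equation}\label{lower}
|\cB|\ge\mu\ge t(s-1)|R|.
\end{equation}

\begin{clm}\label{upper}
$|\cB|\le\big((t-\frac12)s+4tK\big)|R|$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
For $w\in R$, the link graph of $w$ in $\cB$ is bipartite, with parts in $S$ and $R$. It has no matching of size $2t$. Otherwise we could split the $2t$ matched vertices of $S$ into $t$ pairs and extend these pairs by distinct vertices of $U$, obtaining an $F_t^3$ with center $w$. By K\H onig's theorem, a set $D(w)$ of at most $2t-1$ vertices meets all the edges of this graph.

Thus, if $xww'\in\cB$ with $x\in S$, then $D(w)$ contains $x$ or $w'$, and $D(w')$ contains $x$ or $w$. Up to exchanging $w$ and $w'$, there are three possibilities.
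\begin{itemize}
\item We have $w'\in D(w)$ and $w\in D(w')$. There are at most $(2t-1)|R|/2$ such edges $ww'$, and each lies in at most $s$ members of $\cB$.
\item We have $w'\in D(w)$ and $x\in D(w')$. Choosing $w,w',x$ in this order, we get at most $4t^2|R|\le 2tK|R|$ hyperedges.
\item We have $x\in D(w)\cap D(w')$. By symmetry, we may assume that $xw$ is good or $xw'$ is bad. There are at most $2t|R|$ choices for $w$ and $x$. If $xw$ is good, there are at most $3t\le K$ choices for $w'$. Otherwise $xw'$ is bad, and there are at most $K$ choices since $x$ is typical. This gives at most $2tK|R|$ hyperedges.
\end{itemize}
The claim is the sum of these three bounds.
\end{proof}

Since $s/2=5tK>4tK+t$, Claim \ref{upper} and (\ref{lower}) force $R=\emptyset$. Hence $\cB=\emptyset$ and $\mu=0$. A hyperedge avoiding $U$ would therefore be a triple $ww'w''$ inside $W$. For $u\in U$ and distinct $x,y\in S$, the triples $uxw$ and $uyw'$ are hyperedges because $\mu=0$, and together with $ww'w''$ they contradict Claim \ref{triangle}. So $U$ meets every hyperedge. This proves $(*)$ and the theorem.
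\end{proof}

\section{Concluding remarks}

By Lemma \ref{weight} we can take $K=O(t^7)$, with an absolute implied constant. All the other constants in the proof are polynomial in $t$ and $K$, and the reduction to $(*)$ at most cubes the threshold. Hence Theorem \ref{main} holds as soon as $n$ exceeds a fixed polynomial in $t$. We have not tried to optimize it.

The concluding remarks of \cite{CGHZ} discuss stability, and a variant in which some triangles of the core are also required to be hyperedges. We do not reprove those remarks. In particular, the core triangles used in Claims \ref{piece} and \ref{upper} need not be hyperedges.

Cheng, Gerbner and Hama Karim \cite{CGH} have recently adapted the method of \cite{CGHZ} to the expansion of $t$ triangles sharing an edge. Their final count, like Claim \ref{upper}, examines the link graphs of the exceptional vertices, but it comes after a description of almost all the hyperedges. It would be interesting to know whether a piece of constant size is enough for that problem too.

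\end{document}
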